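\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{times}

\begin{document}

\title{Self-Similar Rogue Waves Beyond Integrability:\\
Exact Solutions in Higher Dimensions and a Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use self-similarity to construct new exact rogue waves of non-integrable
models. The focusing nonlinear Schr{\"o}dinger equation with suitably tuned,
constant parametric and direct drives has a rational solution that is localized
in time and in all spatial directions. Its peak is $5$ times the background in
two dimensions and $11$ times the background in three. We then classify the
self-similar rogue waves of all scalar Schr{\"o}dinger equations with a local
Hamiltonian nonlinearity, allowing complex, non-radial and moving profiles. Up to
scaling, there is exactly one in each dimension $d\neq 4$, and it determines the
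nonlinearity on its range. There is none for $d=4$. The Peregrine soliton is the
member $d=1$ of this family. We also obtain exact rogue waves in an undriven,
non-integrable model of second-harmonic generation.
\end{abstract}

\maketitle

\section{Introduction: Background \& Approach}

Rogue waves rise out of a uniform state, reach a large amplitude and return to
that state. They have been produced in water tanks~\cite{hydro}, optical
fibers~\cite{opt}, plasmas~\cite{plasma} and, more recently, ultracold gases;
see the review~\cite{review}. Their standard description is the Peregrine
soliton~\cite{peregrine} of the one-dimensional cubic nonlinear Schr{\"o}dinger
(NLS) equation, whose peak is three times the background.

Much less is known away from this integrable setting. Peregrine-like structures
have been followed perturbatively~\cite{ank} and numerically~\cite{wkw},
justified as approximations in other dispersive equations~\cite{schneider}, and
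described asymptotically in the quasi-one-dimensional regime of multidimensional
NLS models~\cite{coppini}. Exact formulas in non-integrable systems usually come
from a reduction to an integrable equation, through proportional
components~\cite{bludov} or a change of variables~\cite{yan,kaptsov}. In two
dimensions, the integrable Davey-Stewartson equations have line rogue
waves~\cite{ohta} and doubly localized ones~\cite{guo,rao}. For semilinear wave
equations with variable coefficients there are also existence
theorems~\cite{plum,henninger}.

Our starting point is the work of Ward and Kevrekidis~\cite{wk}. They observed
that the Peregrine soliton has the form $1+A(t)F(x/L(t))$ and recovered it from
this ansatz, assuming a real profile and a particular balance of terms. All of
their examples were known solutions of integrable equations, and they posed the
problem of finding rogue waves of non-integrable models in the same way.

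Here we solve this problem, and we determine everything that the ansatz can give
for scalar equations with a local Hamiltonian nonlinearity. In
Sec.~\ref{sec:calc} we find a rational rogue wave of a driven NLS equation in
every dimension $d\neq4$. To our knowledge, these are the first closed-form rogue
waves of a constant-coefficient NLS equation with a local nonlinearity that are
fully localized in more than one space dimension. In Sec.~\ref{sec:class} we
prove that there are no other self-similar ones, whatever the nonlinearity. The
reality of the profile and the balance of terms used in~\cite{wk} are
consequences of this proof. Section~\ref{sec:shg} treats a two-component model
without any drive, and Sec.~\ref{sec:concl} lists some open questions.

\section{Self-Similar Calculation for the Driven NLS Case}
\label{sec:calc}

Consider, for $x\in\mathbb{R}^d$ and a real constant $h\neq-1$, the model
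\begin{equation}
 iu_t=-\frac12\Delta u-|u|^2u+(1-h)u-hu^\star+2h ,
 \label{driven}
\end{equation}
where $u^\star$ is the complex conjugate of $u$. The last three terms are a
detuning, a parametric drive and a direct drive. Both kinds of driving are
standard, for instance in Kerr resonators~\cite{ll,bbk,englebert}; here there is
no loss. The state $u=1$ is an equilibrium, and $w=u-1$ obeys
\begin{equation}
 iw_t=-\frac12\Delta w-|w|^2w-\frac{w+w^\star}{2\kappa}-(2|w|^2+w^2),
 \qquad \kappa=\frac{1}{2(1+h)} .
 \label{weq}
\end{equation}
Following~\cite{wk}, we try $w=A(t)F(r)$ with $\xi=x/L(t)$, $r=|\xi|$,
$A=Re^{i\theta}$ and $F$ real. The real and imaginary parts of the equation are
\begin{align}
 \theta_tF&=\frac{\Delta_\xi F}{2L^2}+R^2F^3+\frac{\cos^2\theta}{\kappa}F
 +3R\cos\theta\,F^2, \\
 \frac{R_t}{R}F-\frac{L_t}{L}rF_r&=\frac{\sin\theta\cos\theta}{\kappa}F
 +R\sin\theta\,F^2 .
\end{align}
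Time drops out of both if
\begin{equation}
 R=\frac2L=-\frac2\kappa\cos\theta,\qquad \theta_t=\frac{\cos^2\theta}{\kappa}.
 \label{balance}
\end{equation}
Up to a shift of $t$, this gives $\tan\theta=t/\kappa$, so that
$A=-2/(\kappa-it)$ and $L^2=\kappa^2+t^2$. The profile must then satisfy
\begin{equation}
 \Delta_\xi F=12\kappa F^2-8F^3,\qquad rF_r=-2F+2F^2 .
 \label{profile}
\end{equation}
The second equation gives $F=1/(1+Cr^2)$, for which
\begin{equation}
 \Delta_\xi F=C\left[(8-2d)F^2-8F^3\right].
 \label{lor}
\end{equation}
The two equations are therefore compatible when $C=1$, $d\neq4$ and
\begin{equation}
 \kappa=\frac{4-d}{6},\qquad\mbox{i.e.,}\qquad h=\frac{d-1}{4-d}.
 \label{kappa}
\end{equation}
For this drive strength, Eq.~(\ref{driven}) has the exact solution
\begin{equation}
 u=1-\frac{2(\kappa+it)}{|x|^2+t^2+\kappa^2}.
 \label{sol}
\end{equation}
It can also be checked without the ansatz. For any real $\kappa\neq0$, the
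function $q=(\kappa+it)/(|x|^2+t^2+\kappa^2)$ satisfies
\begin{equation}
 iq_t=-\frac{q+q^\star}{2\kappa}-q^2+|q|^2,\qquad
 \frac12\Delta q=\frac{4-d}{2\kappa}\,(q^2+|q|^2)-4|q|^2q .
 \label{qid}
\end{equation}
Under condition~(\ref{kappa}), the sum of these identities is Eq.~(\ref{weq})
for $w=-2q$.

For $d=1$ the drives vanish and~(\ref{sol}) is the Peregrine soliton. In two and
three dimensions we obtain
\begin{align}
 d=2:&\quad iu_t+\tfrac12\Delta u+|u|^2u-\tfrac12u+\tfrac12u^\star=1,
 &u&=1-\frac{6(1+3it)}{1+9|x|^2+9t^2},\\
 d=3:&\quad iu_t+\tfrac12\Delta u+|u|^2u+u+2u^\star=4,
 &u&=1-\frac{12(1+6it)}{1+36|x|^2+36t^2}.
\end{align}
Several features of these solutions deserve comment.
\begin{itemize}
\item They are smooth and tend to $1$ as $|x|+|t|\to\infty$. Their values fill
the disc whose diameter joins $1$ to $u(0,0)=1-2/\kappa$, apart from the point
$1$ itself. Hence
\begin{equation}
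 \max|u|=\frac{8+d}{|4-d|},
\end{equation}
which equals $3$, $5$ and $11$ for $d=1,2,3$.

\item For $h\neq0$ the model is non-integrable in the usual sense that it fails
the Painlev{\'e} test~\cite{wtc}, already for solutions that depend on a single
coordinate $x$. Treat $v=u^\star$ as independent and expand
$u=u_0/y+u_1+\cdots$, $v=v_0/y+v_1+\cdots$ with $y=x-\psi(t)$. The first two
orders give $u_0v_0=-1$, $u_1=i\psi_tu_0$ and $v_1=-i\psi_tv_0$, so $uv$ has no
residue. The residue of the identity
\[
 i(uv)_t+\tfrac12(vu_x-uv_x)_x=h(u^2-v^2)-2h(u-v)
\]
then gives $h[i\psi_t(u_0^2+v_0^2)-u_0+v_0]=0$. This constrains $\psi$ and
$u_0$, which the test requires to be arbitrary.

\item Linear waves on the background obey
$\omega^2=\frac14|k|^2(|k|^2-2/\kappa)$. For $d\leq3$ there is a modulational
instability in the band $|k|^2<12/(4-d)$, in line with its usual association
with rogue waves~\cite{baronio,review}. For $d\geq5$ all frequencies are real,
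yet the rogue wave exists.

\item Identities of the type~(\ref{lor}) are familiar from stationary algebraic
solitons~\cite{hayata}. For $d=4$ the quadratic term disappears and the
Lorentzian is the Aubin-Talenti profile~\cite{talenti}, which is why this
dimension is exceptional.
\end{itemize}

\section{Going Beyond the Cubic Model: All Hamiltonian Nonlinearities}
\label{sec:class}

We now ask which other equations admit such a calculation. Let the deviation $w$
from a constant background satisfy
\begin{equation}
 iw_t+\frac12\Delta w+N(w)=0,\qquad N=\frac{\partial U}{\partial w^\star}.
 \label{gen}
\end{equation}
Here $U$ is any real $C^2$ function on $\mathbb{C}$ that is $C^\infty$ near $0$,
with $U(0)=N(0)=0$. No phase invariance is assumed. The class contains the
power-law, cubic-quintic and saturable NLS models on a nonzero background, with
or without drives. It is preserved by translations and by the scalings
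\begin{equation}
 w\to\mu\,w(\lambda x,\lambda^2t),\qquad U(z)\to\lambda^2|\mu|^2U(z/\mu),\qquad
 \lambda>0,\quad\mu\in\mathbb{C}\setminus\{0\}.
 \label{scal}
\end{equation}
By a {\it self-similar rogue wave} we mean a nonzero solution on
$\mathbb{R}^d\times\mathbb{R}$ of the form
\begin{equation}
 w=A(t)F(\xi),\qquad \xi=\frac{x-X(t)}{L(t)},\qquad
 \lim_{|\xi|\to\infty}F=0,\qquad \lim_{t\to\pm\infty}A=0 .
 \label{ansatz}
\end{equation}
The functions $A,F$ are complex, $L$ is positive, $X$ takes values in
$\mathbb{R}^d$, and all four are $C^2$. We impose no symmetry and no rate of
decay.

\medskip
\noindent{\bf Theorem.} {\it Suppose that Eq.~(\ref{gen}) has a self-similar
rogue wave. Then $d\neq4$. After a translation and a scaling~(\ref{scal}),
$u=1+w$ is the solution~(\ref{sol}) with $\kappa$ and $h$ given
by~(\ref{kappa}), and
\begin{equation}
 U=\frac12\left(|1+w|^2-1\right)^2+2h\,({\rm Re}\,w)^2
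 \label{Ud}
\end{equation}
on the disc $|w+1/\kappa|\leq1/|\kappa|$ swept by the wave. In other words, on
this disc the equation is~(\ref{driven}).}
\medskip

The converse was shown in Sec.~\ref{sec:calc}. To prove the theorem, we first
compare different times to obtain a first-order equation for $F$. The limits
$|\xi|\to\infty$ and $|t|\to\infty$ then force $F$ to be real. Finally, the
existence of $U$ fixes the profile and the time dependence.

\subsection{A First-Order Equation for the Profile}

Evaluating Eq.~(\ref{gen}) at a fixed $\xi$ with $F(\xi)\neq0$ gives
$|A_t|\leq C|A|$ on bounded time intervals, so $A$ never vanishes. Write
\[
 A=Re^{i\theta},\qquad p=\frac1{2L^2},\qquad \ell=\frac{L_t}{L},\qquad
 V=\frac{X_t}{L},\qquad N(z)=az+bz^\star+O(|z|^2),
\]
where $a=U_{zz^\star}(0)$ is real. Equation~(\ref{gen}) becomes
\begin{equation}
 ip\,\Delta F+(\ell\xi+V)\cdot\nabla F=\Psi_t(F),\qquad
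 \Psi_t(z)=\frac{A_t}{A}z-i\frac{N(Az)}{A}.
 \label{main}
\end{equation}
For each $t$, we regard $\Psi_t$ as a $C^1$ vector field on the plane. Its second
term is Hamiltonian, because $N(Az)/A=R^{-2}\partial_{z^\star}U(Az)$. Thus its
divergence does not depend on $z$. Call a $C^1$ planar field {\it admissible} if
it has constant divergence, is smooth near $0$, and vanishes at $0$. Real linear
combinations of the fields $\Psi_t$ are admissible.

\medskip
\noindent{\bf Lemma.} {\it Suppose that $Y\cdot\nabla F=K(F)$ with $K$
admissible. (i) If $Y$ is a nonzero constant vector, then $d=1$. (ii) If
$Y=\xi$, then for large $|\xi|$ and every multi-index $\alpha$,}
\begin{equation}
 |\partial^\alpha F|\leq C_\alpha|\xi|^{-|\alpha|}|F| .
 \label{symbol}
\end{equation}

\noindent{\it Proof.} Let $\phi_s$ and $\Phi_s$ be the flows of $Y$ and $K$, so
that $F\circ\phi_s=\Phi_s\circ F$, and let $\Omega=\{Y\neq0\}$. For a closed ball
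$B\subset\Omega$, the set $F(\phi_sB)$ shrinks to a point both as $s\to+\infty$
and as $s\to-\infty$. Its area is $e^{s\,{\rm div}K}$ times that of $F(B)$. Hence
$F(B)$ has zero area, and the differential of $F$ has rank at most one in
$\Omega$.

Let $\mathcal O$ be a component of the open, flow-invariant set
$\Omega\cap\{F\neq0\}$. On $\mathcal O$ we have $K(F)\neq0$, since otherwise $F$
would be a nonzero constant along an unbounded trajectory. The rank condition
therefore gives
\begin{equation}
 \nabla F=K(F)\,\eta(\xi)
 \label{eta}
\end{equation}
with a real vector $\eta$. By the flow-box theorem and connectedness,
$F(\mathcal O)$ is a single orbit of $K$. Fix a point $z$ of this orbit. Every
trajectory of $Y$ in $\mathcal O$ meets $F^{-1}(z)$. This set is a compact subset
of $\Omega$, because $z\neq0$ and, in case (ii), $F(0)$ is an equilibrium of $K$.
A limit of such trajectories also meets $F^{-1}(z)$. Thus $\mathcal O$ is closed
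in $\Omega$, and is a whole component of $\Omega$.

In case (i), all lines parallel to $Y$ then meet one compact set, so $d=1$. In
case (ii), differentiating $F(e^s\xi)=\Phi_s(F(\xi))$ shows that $\eta$ is
homogeneous of degree $-1$. For large $|\xi|$, elliptic regularity in
Eq.~(\ref{main}) makes $F$ smooth, and hence $\eta$ too. Repeated
differentiation of~(\ref{eta}) writes $\partial^\alpha F$ as a finite sum of
terms $K_j(F)\eta_j(\xi)$. Each $K_j$ is smooth near $0$ with $K_j(0)=0$, and
each $\eta_j$ is smooth and homogeneous of degree $-|\alpha|$. This
proves~(\ref{symbol}). \hfill$\square$
\medskip

We next show that {\it $L$ is not constant}. Suppose that it is. If $V$ is also
constant, then $\Psi_t(F)=\Psi_0(F)$. Divide by $F$ and pass to the limit along a
sequence on which $0\neq F\to0$ and $F^\star/F$ converges. The result is
\begin{equation}
 A_t=c_1A+c_2A^\star
 \label{lin}
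\end{equation}
with constant coefficients. No nonzero solution of such a system decays in both
time directions, so this case is impossible.

If $V$ is not constant, we subtract Eq.~(\ref{main}) at two times. The Lemma
gives $d=1$, and $F_\xi=K(F)$, so $F$ is a homoclinic orbit of $K$. The orbit
encloses an invariant region of finite area, and therefore ${\rm div}K=0$. Thus
$K$ has a Hamiltonian $H$, with $H(F)=H(0)=0$. The quadratic part of $H$ vanishes
on any limiting direction of $F$ as $\xi\to\pm\infty$. Such a direction is then
a real eigenvector of the traceless matrix $DK(0)$, with an eigenvalue
$\sigma_\pm$. Either both eigenvalues of $DK(0)$ vanish, or $0$ is a saddle and
these are its stable and unstable directions. In both cases
$\sigma_++\sigma_-=0$. Along the corresponding sequences,
$F_\xi/F\to\sigma_\pm$ and $F_{\xi\xi}/F\to\sigma_\pm^2$. Dividing
Eq.~(\ref{main}) by $F$ and adding the two limits eliminates $V$. We arrive again
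at~(\ref{lin}), a contradiction.

Since $L^2$ is positive on $\mathbb{R}$ and not constant, its derivative
$(L^2)_t=\ell/p$ takes at least two values. Divide Eq.~(\ref{main}) by $p$ and
subtract it at two such times. After a shift of the origin of $\xi$, which is
absorbed in $X$, we obtain
\begin{equation}
 \xi\cdot\nabla F=K(F)
 \label{first}
\end{equation}
with $K$ admissible. In particular, the bounds~(\ref{symbol}) hold.

\subsection{Reality and Radial Symmetry}

On a ray where $F\neq0$, choose a sequence tending to infinity along which
$K(F)/F\to\nu\in\mathbb{C}$ and $F^\star/F$ converges. Moving a constant phase
from $F$ to $A$, we may take the latter limit to be $1$.
Equations~(\ref{main}) and~(\ref{symbol}) then give
\begin{equation}
 \frac{A_t}{A}=\nu\ell+i\left(a+be^{-2i\theta}\right).
 \label{far}
\end{equation}

We claim that $b\neq0$. Otherwise $A=CL^\nu e^{iat}$, with ${\rm Re}\,\nu\neq0$
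since $R$ is not constant, so $L$ is a constant times a power of $R$. Divide
Eq.~(\ref{main}) by $F$ at a maximum point of $|F|$ and take the real part. The
gradient term drops out, and $R_t$ is expressed as a $C^1$ function of $A\neq0$.
By~(\ref{far}), $A$ then solves an autonomous planar system. Set $T=2\pi/|a|$, or
$T=1$ if $a=0$. As $R$ is positive and decays at both ends, $R(t+T)=R(t)$ for
some $t$. For this $t$ we have $A(t+T)=A(t)$. Thus $A$ is periodic, which
contradicts its decay.

We can now prove that {\it $F$ is real}. Substituting~(\ref{far})
into~(\ref{main}) gives, with $\beta=be^{-2i\theta}$,
\begin{equation}
 ip\,\Delta F+\ell\,(\xi\cdot\nabla F-\nu F)+V\cdot\nabla F
 +i\beta\,(F^\star-F)=O(R),\qquad t\to\pm\infty .
 \label{limit}
\end{equation}
Let $\mathcal E$ be the real vector space of all constant
$(p,\ell,V,\beta)\in\mathbb{R}^{d+2}\times\mathbb{C}$ for which the left side
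vanishes identically in $\xi$. Suppose that $F^\star\not\equiv F$, and consider a
nonzero element of $\mathcal E$.
\begin{itemize}
\item It has $\ell\neq0$. Otherwise $(p,V)\neq0$, and eliminating $F^\star$ gives
\[
 \left[(-ip\Delta+V\cdot\nabla+i\beta^\star)(ip\Delta+V\cdot\nabla-i\beta)
 -|\beta|^2\right]F=0
\]
in the sense of distributions. The Fourier transform of $F$ is then supported on
the zero set of a nonzero polynomial, which has measure zero.
By~(\ref{symbol}), this transform is locally square integrable away from the
origin. It is therefore supported at the origin, so $F$ is a polynomial. This is
impossible for a nonzero decaying function.

\item It has $p\neq0$. Otherwise, along each ray from the point $-V/\ell$, the
function $F$ solves a real-linear system with constant coefficients in the
logarithm of the distance. A solution of such a system that is bounded on
$\mathbb{R}$ and decays at one end is zero.
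\end{itemize}
Thus $\mathcal E$ is at most a line, on which $\ell/p$ has a fixed nonzero value.
The time-dependent vector $(p,\ell,V,\beta)$ has norm at least $|b|>0$.
By~(\ref{limit}), all its limiting directions as $t\to\pm\infty$ lie in
$\mathcal E$. Hence $(L^2)_t=\ell/p$ has the same nonzero limit at both ends,
which contradicts $L^2>0$. So $F$ is real, and so is $\nu$.

Equation~(\ref{first}) is now a scalar autonomous equation in $\ln|\xi|$, so $F$
is monotone on every ray. Hence $F(0)\neq0$, and we normalize $F(0)=1$. Each
level set $\{F=f_0\}$ with $0<f_0<1$ meets each ray exactly once. The imaginary
part of~(\ref{main}) at one instant reads
\begin{equation}
 \Delta F=g(F).
 \label{second}
\end{equation}
The real functions $K$ and $g$ are $C^1$ on $[0,1]$ and smooth near $0$, with
$K'(0)=\nu$. By~(\ref{symbol}), $g(0)=g'(0)=0$. Also $g(1)\neq0$, since
otherwise the strong maximum principle applied to $1-F$ would give $F\equiv1$.

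It follows that $F=1-Q(\xi)+o(|\xi|^2)$ with a nonzero quadratic form $Q\geq0$.
If $F(\xi)=F(\xi')$, then~(\ref{first}) gives $F(s\xi)=F(s\xi')$ for all $s>0$,
and so $Q(\xi)=Q(\xi')$. Since the level sets meet all rays, $Q$ is positive
definite and $F=f(Q)$. In the identity
$g(F)=f''|\nabla Q|^2+f'\Delta Q$ we have $f''\not\equiv0$, because $f$ decays.
Thus $|\nabla Q|$ is constant on some ellipsoid $Q={\rm const}$, which must be a
sphere. So {\it $F$ is radial}. Absorbing a constant in $L$, we may assume that,
with $r=|\xi|$,
\begin{equation}
 F=1-r^2+o(r^2),\qquad K(1)=0,\qquad K'(1)=2,\qquad g(1)=-2d .
 \label{norm}
\end{equation}
Finally, the real part of~(\ref{main}) shows that the odd function
$V\cdot\nabla F$ is a function of $F$. Hence $V=0$ and $X$ is constant.

\subsection{Separation of Variables}

We now treat $F\in[0,1]$ as an independent variable and put $\varrho=R_t/R$.
Equation~(\ref{main}) says that
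\begin{equation}
 \frac{N(AF)}{A}=\theta_tF-p\,g(F)+i\left[\ell K(F)-\varrho F\right].
 \label{NA}
\end{equation}
Using $dU=2\,{\rm Re}(N\,dw^\star)$, first at fixed $t$ and then at fixed $F$,
we find
\begin{align}
 U(AF)&=R^2\theta_tF^2+\frac{R^2}{L^2}S(F),\qquad S(F)=-\int_0^Fg(z)\,dz,
 \label{UAF}\\
 \partial_t\,U(AF)&=2R^2F\left(\theta_t\ell K-\varrho\,p\,g\right).
\end{align}
These two expressions must be compatible. The terms of order $F^2$ and the
remaining terms give, respectively,
\begin{gather}
 (R^2\theta_t)_t=2\nu\ell R^2\theta_t,\qquad\mbox{i.e.,}\qquad
 R^2\theta_t={\rm const}\cdot L^{2\nu},
 \label{comp1}\\
 \varrho\,(2S+Fg)=2\ell\,(S+cF\widetilde K),\qquad
 c=L^2\theta_t,\quad \widetilde K=K-\nu F.
 \label{comp2}
\end{gather}
If $\theta$ were constant, Eq.~(\ref{NA}) at $F=1$ would be a scalar autonomous
equation for $R$, and $R$ would be monotone. By~(\ref{comp1}), therefore,
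$\theta_t$ and $c$ never vanish.

Suppose that $c$ takes two different values at times when $\ell\neq0$.
By~(\ref{comp2}), both $S$ and $F\widetilde K$ are then multiples of
$2S+Fg=2S-FS'$. Since $S\not\equiv0$, it is a pure power. So $g=-2dF^n$ for some
$n>1$, and $\widetilde K$ is a multiple of $F^n$. Conditions~(\ref{norm}) give
$K=2(F^n-F)/(n-1)$ and $F=[1+(n-1)r^2]^{-1/(n-1)}$. But for this function
$\Delta F=-2dF^n+4nr^2F^{2n-1}\neq g(F)$.

Hence $c$ has a single value on the set where $\ell\neq0$. Moreover,
$2S-FS'\not\equiv0$, because $g$ is not linear. Equation~(\ref{comp2}) now shows
that $\varrho$ is a fixed multiple of $\ell$ at all times, and the multiple is
nonzero since $R$ is not constant. Thus $L=CR^{-\gamma}$ with $\gamma\neq0$.
By~(\ref{comp1}), $c$ is proportional to $L^{2+2\nu+2/\gamma}$. It is constant on
an interval where $L$ varies, so the exponent vanishes:
\begin{equation}
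 \theta_t=\frac{c}{L^2},\qquad c={\rm const}\neq0,\qquad \nu=-1-\frac1\gamma .
\end{equation}
By~(\ref{far}), $\theta_t$ is bounded, while $R\to0$. Therefore $\gamma>0$ and
$\nu<-1$.

The smoothness of $N$ at the background now fixes $\gamma$. For large $|t|$,
differentiate the real part of~(\ref{NA}) $n\geq2$ times in $F$. This gives
$R^{2\gamma}|g^{(n)}(F)|\leq C_nR^{n-1}$ on $[0,1]$. Letting $R\to0$, we see that
$g$ is a polynomial of degree at most $1+2\gamma$. Let $m$ be the order of its
zero at $F=0$. For a radial function, Eqs.~(\ref{first}) and~(\ref{second})
imply
\[
 r^2g(F)=K(F)\left[K'(F)+d-2\right].
\]
By~(\ref{first}), $F\sim{\rm const}\cdot r^\nu$ at infinity, so the left side is
asymptotic to a nonzero multiple of $F^{m+2/\nu}$. The right side is smooth at
$F=0$, so $2/\nu$ is an integer. Since $\nu<-1$, we conclude that $\nu=-2$ and
$\gamma=1$.

Thus $g=g_2F^2+g_3F^3$ and $\varrho=-\ell$, and Eq.~(\ref{comp2}) reduces to
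$6c\widetilde K=g_2F^2$. The condition $K(1)=0$ gives $K=-2F+2F^2$ and
$g_2=12c$. Hence $F=1/(1+r^2)$, and Eq.~(\ref{lor}) yields
$c=(4-d)/6=\kappa$. Since $c\neq0$, {\it the dimension $d=4$ is excluded}.

It remains to find $A(t)$. With $L=C/R$, Eq.~(\ref{UAF}) reads
\begin{equation}
 U(AF)=\frac{R^4}{C^2}\left(\kappa F^2-4\kappa F^3+2F^4\right).
 \label{Ufinal}
\end{equation}
Let $U_2$ and $U_3$ be the quadratic and cubic Taylor terms of $U$. Comparing
powers of $F$ gives
\[
 U_2(e^{i\theta})=\kappa R^2/C^2,\qquad U_3(e^{i\theta})=-4\kappa R/C^2 .
\]
Since $\theta$ sweeps an interval, $U_3(e^{i\theta})^2$ is proportional to
$U_2(e^{i\theta})$ as a trigonometric polynomial. Now $U_3(e^{i\theta})$ contains
only first and third harmonics, and its square has degree at most two. The third
harmonic is therefore absent, and $R=R_0\cos(\theta-\theta_0)$.

A scaling~(\ref{scal}) sets $R_0e^{i\theta_0}=-2/\kappa$ and $C=2$. These are
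precisely the relations~(\ref{balance}), so $1+w$ is a translate
of~(\ref{sol}). Finally, ${\rm Re}\,A=-\kappa R^2/2$, and~(\ref{Ufinal}) becomes
\[
 U=\frac1\kappa({\rm Re}\,w)^2+2|w|^2\,{\rm Re}\,w+\frac12|w|^4 ,
\]
which is~(\ref{Ud}). This proves the theorem. \hfill$\square$

\subsection{Undriven Models}

\noindent{\bf Corollary.} {\it Let $f$ be real and smooth near $1$, with
$f(1)=0$, and let $u\mapsto f(|u|^2)u$ be $C^1$. Suppose that
$iu_t+\frac12\Delta u+f(|u|^2)u=0$ has a solution for which $u-1$ is a
self-similar rogue wave. Then $d=1$, $f(\rho)=f'(1)(\rho-1)$ for $0<\rho\leq9$
with $f'(1)>0$, and $u$ is a Peregrine soliton.}
\medskip

\noindent{\it Proof.} After the scaling~(\ref{scal}), $U$ is invariant under
rotations about $w=-\mu$. The generator of these rotations annihilates the
polynomial~(\ref{Ud}) on a disc, and hence everywhere. So~(\ref{Ud}) is a
quadratic polynomial in $|w+\mu|^2$. Its cubic terms give $\mu=1$, and its
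quadratic terms then give $h=0$, i.e., $d=1$. On the disc, $|u|^2$ ranges over
$[0,9]$. \hfill$\square$
\medskip

In particular, no non-cubic power law of the kind studied numerically
in~\cite{wkw} has an exactly self-similar rogue wave. In one dimension the
theorem says more. Neither phase invariance nor integrability was assumed, yet
the existence of one such wave forces the equation to be the cubic NLS on its
range.

\section{Going Beyond One Component: A Quadratic-Cubic Medium}
\label{sec:shg}

With two components, non-integrable examples exist even for $d=1$ and without
drives. A fundamental wave $u$ and its second harmonic $v$ in a medium with
quadratic and Kerr nonlinearities obey equations of the form~\cite{buryak}
\begin{align}
 iu_t+\frac12u_{xx}+\chi_1(u^\star v-u)+P_1u&=0, \label{shg1}\\
 iv_t+\frac\delta2v_{xx}+\chi_2(u^2-v)+P_2v&=0. \label{shg2}
\end{align}
Here $P_j=g_{j1}(|u|^2-1)+g_{j2}(|v|^2-1)$, and both backgrounds are scaled to
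$1$. Peregrine solitons are known to arise approximately in quadratic media, in
the cascading limit~\cite{baronio2}. To find exact ones, we take $q$ from
Eq.~(\ref{qid}) with $d=1$ and set
\begin{equation}
 u=1-sq,\qquad v=1-2sq,\qquad \kappa=\frac{s(3-s)}{4},\qquad 1<s<2 .
 \label{shgsol}
\end{equation}
This is a solution when
\begin{equation}
 \delta=\frac{1+s}{2},\quad \chi_1=\frac{s-2}{s^2},\quad
 \chi_2=\frac{2(1-s)}{s^2},\quad
 (g_{jk})=\frac{1}{s^2(3-s)}
 \begin{pmatrix}2s(s-1)&\frac12(3+s)(2-s)\\[2pt]2(3+s)(s-1)&3-s^2\end{pmatrix}.
 \label{coef}
\end{equation}
To verify it, put $\epsilon=1/(2\kappa)$ and note that
\begin{align*}
 P_1&=(1-3\epsilon)(q+q^\star)+4|q|^2,& u^\star v-u&=-s(q+q^\star)+2s^2|q|^2,\\
 P_2&=-2s\epsilon\,(q+q^\star)+4\delta|q|^2,& u^2-v&=s^2q^2 .
\end{align*}
By~(\ref{qid}), the left sides of Eqs.~(\ref{shg1}) and~(\ref{shg2}) reduce to
$E\,(q+q^\star)/s$ and $E\,(q^2+|q|^2)$, respectively, where
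$E=2-s(3-s)\epsilon=0$.

With the positive weights $n_1=4(s-1)$ and $n_2=2-s$ we have
$n_1\chi_1=2n_2\chi_2$ and $n_1g_{12}=n_2g_{21}$. The system is therefore
Hamiltonian, with conserved power density $n_1|u|^2+2n_2|v|^2$. All four Kerr
coefficients are focusing for $s<\sqrt3$.

For generic $s$, this model also fails the Painlev{\'e} test. At a pole $y=0$ of
$u$ where $v$ stays bounded, $|u|^2\simeq-1/(g_{11}y^2)$. The expansion of $v$
then contains a free term $y^\sigma$ with
\[
 \sigma(\sigma-1)=\frac{2g_{21}}{\delta g_{11}}=\frac{4(3+s)}{s(1+s)} .
\]
The exponent is irrational for all but countably many $s$, for example at
$s=3/2$.

The peak amplitudes are $|u(0,0)|=(1+s)/(3-s)$ and $|v(0,0)|=(5+s)/(3-s)$. The
amplification of the second harmonic thus takes every value strictly between $3$
and $7$.

\section{Conclusions \& Future Work}
\label{sec:concl}

The self-similar approach proposed in~\cite{wk} does produce new rogue waves in
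non-integrable models. The Peregrine soliton belongs to a family indexed by the
dimension, whose other members solve the driven NLS equation and are localized in
all directions. For scalar equations with a local Hamiltonian nonlinearity, this
family contains every self-similar rogue wave. Systems allow further solutions,
as the quadratic-cubic example shows, and their classification is open.

The exact solutions require tuned coefficients and no loss. In
Eq.~(\ref{driven}) the tuning concerns only the detuning and the drives, whereas
in Eq.~(\ref{coef}) it also involves material constants. We have not studied
whether these waves persist, in a form that is no longer self-similar, when the
coefficients are varied or weak damping is added. Nor have we addressed
stability in the self-similar frame, the other question raised in~\cite{wk}. The
case $d\geq5$ may be a useful starting point for that analysis, since there the
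background has no modulational instability.

\begin{thebibliography}{99}

\bibitem{hydro} A. Chabchoub, N. P. Hoffmann, and N. Akhmediev,
Phys. Rev. Lett. {\bf 106}, 204502 (2011).

\bibitem{opt} B. Kibler {\it et al.}, Nature Phys. {\bf 6}, 790 (2010).

\bibitem{plasma} H. Bailung, S. K. Sharma, and Y. Nakamura,
Phys. Rev. Lett. {\bf 107}, 255005 (2011).

\bibitem{review} A. Chabchoub, P. Engels, P. G. Kevrekidis, S. I. Mistakidis,
G. C. Katsimiga, M. E. Mossman, and S. Mossman, arXiv:2603.25908.

\bibitem{peregrine} D. H. Peregrine, J. Austral. Math. Soc. B {\bf 25}, 16 (1983).

\bibitem{ank} A. Ankiewicz, N. Devine, and N. Akhmediev,
Phys. Lett. A {\bf 373}, 3997 (2009).

\bibitem{wkw} C. B. Ward, P. G. Kevrekidis, and N. Whitaker, arXiv:1712.03292.

\bibitem{schneider} G. Schneider and N. Thorin, arXiv:2507.01632.

\bibitem{coppini} F. Coppini and P. M. Santini, arXiv:2508.18120;
arXiv:2605.26961.

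\bibitem{bludov} Yu. V. Bludov, V. V. Konotop, and N. Akhmediev,
Eur. Phys. J. Special Topics {\bf 185}, 169 (2010).

\bibitem{yan} Z. Yan, V. V. Konotop, and N. Akhmediev,
Phys. Rev. E {\bf 82}, 036610 (2010).

\bibitem{kaptsov} O. V. Kaptsov, arXiv:2606.22808.

\bibitem{ohta} Y. Ohta and J. Yang, Phys. Rev. E {\bf 86}, 036604 (2012).

\bibitem{guo} L. Guo {\it et al.}, arXiv:1905.11541.

\bibitem{rao} J. Rao, A. S. Fokas, and J. He,
J. Nonlinear Sci. {\bf 31}, 67 (2021).

\bibitem{plum} M. Plum and W. Reichel,
J. Elliptic Parabol. Equ. {\bf 9}, 757 (2023).

\bibitem{henninger} J. Henninger, arXiv:2606.07021.

\bibitem{wk} C. B. Ward and P. G. Kevrekidis, arXiv:1902.05494.

\bibitem{ll} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. {\bf 58}, 2209 (1987).

\bibitem{bbk} I. V. Barashenkov, M. M. Bogdan, and V. I. Korobov,
Europhys. Lett. {\bf 15}, 113 (1991).

\bibitem{englebert} N. Englebert {\it et al.}, arXiv:2101.07784.

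\bibitem{wtc} J. Weiss, M. Tabor, and G. Carnevale,
J. Math. Phys. {\bf 24}, 522 (1983).

\bibitem{baronio} F. Baronio, M. Conforti, A. Degasperis, S. Lombardo,
M. Onorato, and S. Wabnitz, Phys. Rev. Lett. {\bf 113}, 034101 (2014).

\bibitem{hayata} K. Hayata and M. Koshiba, Phys. Rev. E {\bf 51}, 1499 (1995).

\bibitem{talenti} T. Aubin, J. Differential Geom. {\bf 11}, 573 (1976);
G. Talenti, Ann. Mat. Pura Appl. {\bf 110}, 353 (1976).

\bibitem{buryak} A. V. Buryak, Yu. S. Kivshar, and S. Trillo,
Opt. Lett. {\bf 20}, 1961 (1995).

\bibitem{baronio2} F. Baronio, Opt. Lett. {\bf 42}, 1756 (2017).

\end{thebibliography}
\end{document}
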